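\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\f}{\varphi}
\newcommand{\D}{\mathcal D}
\newcommand{\MM}[1]{(\mathrm{M}_{#1})}

\begin{document}

\title[Modular and norm inequalities in Musielak--Orlicz spaces]
{Modular and norm inequalities for the maximal operator in arbitrary Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B25, 42B20, 46E30}

\begin{abstract}
Lerner proved that the Hardy--Littlewood maximal operator $M$ satisfies the modular inequality for $\f(x,t)=t^{p(x)}$ only when $p$ is constant. We determine all generalized Young functions $\f(x,t)$ for which the modular inequality holds, with no growth or regularity assumptions. The same criterion characterizes the modular inequality with an additive constant, the modular inequality on the unit ball, and the boundedness of $M$ on an arbitrary Musielak--Orlicz space. We deduce a general form of Lerner's rigidity theorem: the modular inequality forces $\f(x,t)\le\f(y,t(\log t)^{1+\varepsilon})$ for almost all $x,y$ and large $t$, and the exponent $1$ cannot be lowered. We also characterize the modular inequality for singular integrals, and prove a Sawyer-type theorem for two different generalized Young functions.
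\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalized Young function} is a map $\f:\R^n\times[0,\infty)\to[0,\infty]$ that is measurable in $x$, convex and left-continuous in $t$, and satisfies $\f(x,0)=\f(x,0+)=0$ and $\f(x,t)\to\infty$ as $t\to\infty$. We put $\f(x,\infty)=\infty$ and
\[
\rho(f)=\rho_\f(f)=\int\f(x,|f(x)|)\,dx,\qquad
\|f\|_\f=\inf\{\lambda>0:\rho(f/\lambda)\le1\}.
\]
This norm defines the Musielak--Orlicz space $L^\f$. Cubes are open, with sides parallel to the axes. We write $f_Q=|Q|^{-1}\int_Qf$ and $Mf(x)=\sup_{Q\ni x}|f|_Q$.

For $R\in\{1,\infty\}$ and $0\le c<\infty$ consider the following property.
\[
\MM{R,c}\qquad\text{There is $\beta>0$ such that }\ \rho(\beta Mf)\le\rho(f)+c\ \text{ whenever }\rho(f)<R .
\]
It covers four inequalities that have been studied separately:
\begin{center}
\begin{tabular}{l|ll}
 & $c=0$ & some $c<\infty$\\ \hline
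$R=\infty$ & modular inequality & modular inequality with additive constant\\
$R=1$ & restricted modular inequality & boundedness of $M$ on $L^\f$
\end{tabular}
\end{center}
By convexity, $\rho(Mf)\le C\rho(f)$ implies $\MM{\infty,0}$. The converse holds if $\f\in\Delta_2$, that is, if $\f(x,2t)\le\Lambda\f(x,t)$ for some $\Lambda$, a.e.\ $x$ and all $t$.

\subsection{Known results}
Lerner \cite{L05} proved that for $\f=t^{p(x)}$ with $1<p_-\le p_+<\infty$ the modular inequality holds if and only if $p$ is constant. He proved the same for nondegenerate singular integrals. He also remarked that for general $\f$ the modular inequality does not force $\f$ to be independent of $x$. Weighted versions are due to Izuki, Nakai and Sawano \cite{INS}. Cruz-Uribe, Di Fratta and Fiorenza \cite{CDF} characterized the inequality
\begin{equation}\label{cdf}
\int_\Omega (Mf)^{p(x)}dx\le c_1\int_\Omega|f|^{q(x)}dx+c_2 .
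\end{equation}
The modular inequality has also been characterized for Orlicz and weighted Orlicz classes \cite{Ga,KT,BK}. For general $\f$ there is a sufficient condition in terms of uniform Muckenhoupt classes and growth indices \cite{LHY}.

For boundedness on $L^\f$, the standard sufficient conditions are H\"ast\"o's (A0)--(A2) together with a lower growth bound \cite{Ha}. Under (A0)--(A2) the growth bound is essentially necessary \cite{HK}. Diening \cite{Di} gave another sufficient condition, strong domination, which involves sequences of families of cubes. Characterizations without regularity assumptions are known for the following special forms of $\f$.
\begin{itemize}
\item For $t^{p(x)}$ with $1<p_-\le p_+<\infty$, there are Diening's averaging criterion \cite{Di} and, most recently, Lerner's integral test \cite{L26}.
\item For $(w(x)t)^{p(x)}$ with $1<p_-\le p_+<\infty$, there is the $A_1$ criterion of Gon\c calves, Oikari and Roberts \cite{GOR}. They also show that the averaging criterion fails in this class.
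\item For $t^p+a(x)t^q$, Adamadze, Diening, Kopaliani and Ok \cite{ADKO} show that a Muckenhoupt condition characterizes boundedness and yields the restricted modular inequality. They describe a generalized Orlicz theory including all weighted spaces as ``still out of reach''.
\end{itemize}
To our knowledge, none of the four inequalities has been characterized for general $\f$ by a condition on $\f$ itself.

\subsection{New results}
Let $\f^*(x,s)=\sup_{t\ge0}(st-\f(x,t))$. Following Diening \cite{Di}, we attach two functions to each cube:
\[
\Phi_Q(t)=\int_Q\f(x,t)\,dx,\qquad
\Psi_Q(t)=\sup_{s\ge0}\int_Q\big(st-\f^*(x,s)\big)\,dx .
\]
Let $K\ge2$. Call a pair $(Q,t)$, $t>0$, \emph{bad} if
\[
\Psi_Q(Kt)<\min\{R,\Phi_Q(t)\}.
\]
With $\sup\emptyset=0$, define
\begin{align*}
u_{K,R}(x)&=\sup\{t>0:\ (Q,t)\text{ is bad for some }Q\ni x\},\\
v_K(x)&=\sup\{t>0:\ \f(x,Kt)<2K\f(x,t)\},\\
J_{K,R}&=\int_{\R^n}\f\big(x,\max\{u_{K,R}(x),v_K(x)\}\big)\,dx .
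\end{align*}
All three quantities are nonincreasing in $K$.

\begin{mainthm}\label{A}
Let $\f$ be any generalized Young function and let $R\in\{1,\infty\}$.
\begin{enumerate}
\item $\MM{R,0}$ holds if and only if $J_{K,R}=0$ for some $K$.
\item $\MM{R,c}$ holds for some $c$ if and only if $J_{K,R}<\infty$ for some $K$.
\end{enumerate}
In particular, $M$ is bounded on $L^\f$ if and only if $J_{K,1}<\infty$ for some $K$. The modular inequality $\MM{\infty,0}$ holds if and only if, for some $K$,
\begin{align}
\Phi_Q(t)&\le\Psi_Q(Kt)&&\text{for all cubes $Q$ and all $t>0$},\label{cube}\\
2K\f(x,t)&\le\f(x,Kt)&&\text{for a.e.\ $x$ and all $t>0$}.\label{nabla}
\end{align}
\end{mainthm}

For $\f=w(x)t^p$, $p>1$, condition \eqref{cube} is Muckenhoupt's $A_p$ condition. Condition \eqref{nabla} is the $\nabla_2$ condition. The criterion involves no test functions, families of cubes or auxiliary weights. It allows $\f$ to vanish, to be infinite, and to fail $\Delta_2$.

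The next theorem is the general form of the conclusion ``$p$ is constant''.

\begin{mainthm}\label{B}
Suppose that $\MM{\infty,c}$ holds for some $c$, and let $\varepsilon>0$. Then for all $x,y$ outside a null set,
\begin{equation}\label{rigid}
\f(x,t)\le\f\big(y,\,t(\log t)^{1+\varepsilon}\big)\qquad\text{for all }t\ge t_0(x,y).
\end{equation}
In particular, the upper and the lower limit of $\log\f(x,t)/\log t$ as $t\to\infty$ are each constant a.e. The exponent $1+\varepsilon$ cannot be replaced by any $\theta<1$, even when $c=0$.
\end{mainthm}

Taking $\f=w(x)t^{p(x)}$ gives the necessity in \cite[Theorem 1.1]{L05}, now for arbitrary measurable $0<w<\infty$ and $1\le p(x)<\infty$, and with an additive constant.

As in \cite{L05}, let $Tf=H*f$, where $\widehat H\in L^\infty$,
\[
|H(z)|\le C|z|^{-n},\qquad |H(z)-H(z-y)|\le C|y||z|^{-n-1}\quad(|y|<|z|/2),
\]
and $|H(re)|\ge C^{-1}|r|^{-n}$ for some unit vector $e$ and all real $r\ne0$. Each Riesz transform is of this form. The following extends \cite[Theorem 1.2]{L05}.

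\begin{mainthm}\label{C}
Let $\f$ be any generalized Young function. There is $\beta>0$ such that $\rho(\beta Tf)\le\rho(f)$ for all bounded compactly supported $f$ if and only if $\f\in\Delta_2$ and \eqref{cube}, \eqref{nabla} hold for some $K$.
\end{mainthm}

Finally we treat the general form of \eqref{cdf}. Let $\f,\psi$ be generalized Young functions on a measurable set $\Omega\subset\R^n$. Functions on $\Omega$ are extended by zero, and the modulars are integrals over $\Omega$. Define $\MM{R,c}$ for the pair $(\f,\psi)$ by the inequality $\rho_\psi(\beta Mf)\le\rho_\f(f)+c$ for $\rho_\f(f)<R$. Put
\[
\sigma_s(x)=\sup\{t\ge0:\f(x,t)\le st\}\qquad(x\in\Omega,\ s>0).
\]

\begin{mainthm}\label{Dthm}
Let $\f$ satisfy \eqref{nabla} on $\Omega$, let $\psi$ be arbitrary, and let $R\in\{1,\infty\}$. The pair $(\f,\psi)$ satisfies $\MM{R,c}$ for some $c$ if and only if $\sigma_1\in L^1_{\rm loc}(\R^n)$ and there are $\gamma>0$ and $0\le b\in L^1(\Omega)$ such that
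\begin{equation}\label{test}
\int_{Q\cap\Omega}\big[\psi\big(x,\gamma M(\sigma_s\chi_Q)\big)-b\big]_+dx\le s\int_Q\sigma_s
\qquad\text{whenever } s\int_Q\sigma_s<R .
\end{equation}
The pair satisfies $\MM{R,0}$ if and only if the same conditions hold with $b=0$.
\end{mainthm}

For $R=1$ this characterizes the boundedness of $M:L^\f(\Omega)\to L^\psi(\Omega)$. It includes the two-weight problem for variable Lebesgue spaces with merely measurable exponents, provided the domain exponent has $q_->1$. The case of two weighted $L^p$ spaces is Sawyer's theorem \cite{Sa}. For earlier Sawyer-type results in variable Lebesgue and Orlicz spaces, under additional hypotheses, see \cite{KM,TS}.

\section{Preliminaries}

We use freely that $\f(x,t)/t$ is nondecreasing in $t$. If $0\le f_i\uparrow f$, then $Mf_i\uparrow Mf$ and $\rho(f_i)\uparrow\rho(f)$. The function $u_{K,R}$ is lower semicontinuous. By left-continuity, the supremum defining $v_K$ may be taken over rational $t$, so $v_K$ is measurable.

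\subsection*{Normalization}
Suppose that $\MM{R,c}$ holds for $(\f,\psi)$, and let $\lambda\ge2$. If $\rho_\f(f)<2R$, then
\[
\rho_\psi(\beta\lambda^{-2}Mf)\le\lambda^{-1}\rho_\psi(\beta M(f/\lambda))\le\rho_\f(f)+c/\lambda .
\]
After decreasing $\beta$ and $c$ we may therefore assume that
\begin{equation}\label{norm}
0\le c\le1,\qquad \rho_\psi(\beta Mf)\le\rho_\f(f)+c\quad\text{whenever }\rho_\f(f)<2R .
\end{equation}
This gives $\|Mf\|_\psi\le2\beta^{-1}\|f\|_\f$. Conversely, $\|Mf\|_\psi\le A\|f\|_\f$ gives $\MM{1,1}$ with $\beta=1/A$. This justifies the last entry of the table.

\subsection*{Dyadic reduction}
There are dyadic lattices $\D_1,\dots,\D_{3^n}$ whose maximal operators satisfy $Mf\le6^n\sum_iM^{\D_i}f$ a.e.; see \cite{LN}. By convexity,
\begin{equation}\label{dy}
\rho(18^{-n}\beta Mf)\le\max_i\rho(\beta M^{\D_i}f).
\end{equation}
We ignore the boundaries of dyadic cubes, which form a null set.

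The next lemma is known for N-functions \cite[Lemma 5.2.8]{DHHR}.

\begin{lemma}\label{psi}
{\rm(i)} If $f\ge0$ and $f_Q\ge t$, then $\Psi_Q(t)\le\int_Q\f(x,f)\,dx$.

{\rm(ii)} If $\Psi_Q(2t)<A$, there is a bounded $f\ge0$, vanishing off $Q$, with $f_Q=t$ and $\rho(f)<A$.
\end{lemma}

\begin{proof}
Part (i) follows from $sf\le\f(x,f)+\f^*(x,s)$.

For (ii), let $I(t)$ be the infimum of $\int_Q\f(x,f)$ over bounded $f\ge0$ with $f_Q=t$. The function $I$ is convex and nondecreasing, and $I(0)=0$. For $s\ge0$,
\[
\sup_{t\ge0}\big(st|Q|-I(t)\big)=\sup_f\int_Q\big(sf-\f(x,f)\big)=\int_Q\f^*(x,s)\,dx .
\]
To see the last equality, enumerate the nonnegative rationals as $r_1=0,r_2,\dots$, let $f_N(x)$ maximize $sr-\f(x,r)$ over $r\in\{r_1,\dots,r_N\}$, and use monotone convergence. By the Fenchel--Moreau theorem, $\Psi_Q$ is the lower semicontinuous envelope of $I$. Thus $\Psi_Q(t)=I(t-)$ for $t>0$, and $I(t)\le\Psi_Q(2t)$.
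\end{proof}

\section{Theorem \ref{A}: sufficiency}

\begin{proposition}\label{suff}
There is $\beta=\beta(n,K)>0$ such that $\rho(\beta Mf)\le\rho(f)+J_{K,R}$ whenever $\rho(f)<R$.
\end{proposition}

The proof uses no reverse H\"older inequality. On each Calder\'on--Zygmund cube we replace the high part of $f$ by a small multiple of its maximal function, and then absorb that term. The replacement rests on the mechanism behind Stein's $L\log L$ theorem \cite{St69}.

\begin{proof}
We may assume that $K$ is an integer, that $J=J_{K,R}<\infty$, and that $f\ge0$ is bounded with compact support. Fix a dyadic lattice $\D$ and put
\[
g=M^{\D}f,\qquad a=2^{n+1},\qquad G_k=\{g>a^k\}\quad(k\in\mathbb Z).
\]
Let $\mathcal Q_k$ be the family of maximal cubes of $\D$ with $f_Q>a^k$. These cubes partition $G_k$ and satisfy $f_Q\le2^na^k$. Fix $k_0$ and set
\[
X=\int_{G_{k_0}}\f\Big(x,\frac g{aK}\Big)dx,\qquad
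S=\sum_{k\ge k_0}\sum_{Q\in\mathcal Q_k}\Psi_Q(a^k).
\]

\emph{Step 1: $X\le S+J<\infty$.}
By Lemma \ref{psi}(i), each inner sum in $S$ is at most $\rho(f)<R$. Only finitely many of them are nonempty, because $f$ is bounded. Hence $S<\infty$.

Let $Q\in\mathcal Q_k$. If $(Q,a^k/K)$ is bad, then $a^k/K\le u_{K,R}$ on $Q$. Otherwise $\Phi_Q(a^k/K)\le\Psi_Q(a^k)$, because $\Psi_Q(a^k)<R$. Since $g\le a^{k+1}$ off $G_{k+1}$, in both cases
\[
\int_{Q\setminus G_{k+1}}\f\Big(x,\frac g{aK}\Big)\le\Psi_Q(a^k)+\int_{Q\setminus G_{k+1}}\f(x,u_{K,R}).
\]
The sets $Q\setminus G_{k+1}$, for $k\ge k_0$ and $Q\in\mathcal Q_k$, partition $G_{k_0}$. Summing proves the claim.

\emph{Step 2: for every integer $m\ge1$,}
\begin{equation}\label{key}
S\le m\int_{G_{k_0}}\f\Big(x,f+\frac am\,g\Big)dx .
\end{equation}
For $P\in\mathcal Q_j$ we have $|P\cap G_{j+1}|\le a^{-j-1}\int_Pf\le|P|/2$. Therefore
\[
\int_Pf\le2^na^j|P|\le a^{j+1}|P\setminus G_{j+1}|\le a\int_{P\setminus G_{j+1}}g .
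\]
Let $Q\in\mathcal Q_k$ and $k\le j<k+m$. Summing over the cubes $P\in\mathcal Q_j$ contained in $Q$ gives
\[
\int_{Q\cap G_{k+m}}f\le\int_{Q\cap G_j}f\le a\int_{Q\cap (G_j\setminus G_{j+1})}g .
\]
Average over these $m$ values of $j$ and add $\int_{Q\setminus G_{k+m}}f$. We obtain
\[
a^k|Q|\le\int_Qf\le\int_{Q\setminus G_{k+m}}\Big(f+\frac am\,g\Big).
\]
By Lemma \ref{psi}(i), $\Psi_Q(a^k)\le\int_{Q\setminus G_{k+m}}\f(x,f+ag/m)$. Each point lies in at most $m$ of the sets $G_k\setminus G_{k+m}$, so \eqref{key} follows.

\emph{Step 3: absorption.}
If $t>v_K(x)$, then $\f(x,K^lt)\ge(2K)^l\f(x,t)$ for every integer $l\ge1$. Hence, for all $t\ge0$,
\begin{equation}\label{iter}
\f(x,t)\le\f(x,v_K(x))+(2K)^{-l}\f(x,K^lt).
\end{equation}
Choose $l$ with $2^l\ge2a^2K$, and put $m=2a^2K^{l+1}$. Then
\[
K^l\,\frac{2a}m=\frac1{aK},\qquad \frac m2(2K)^{-l}\le\frac12 .
\]
By \eqref{key}, convexity and \eqref{iter},
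\[
S\le\frac m2\rho(2f)+\frac m2\int_{G_{k_0}}\f\Big(x,\frac{2a}m\,g\Big)
\le\frac m2\rho(2f)+\frac m2J+\frac12X .
\]
Since $X$ is finite, Step 1 gives $X\le m\rho(2f)+(m+2)J$.

Let $k_0\to-\infty$ and replace $f$ by $f/2$. By convexity, $\rho(\beta_0M^{\D}f)\le\rho(f)+J$ with $\beta_0=(2aK(m+2))^{-1}$. Now apply \eqref{dy}.
\end{proof}

\section{Theorem \ref{A}: necessity}

Throughout this section we assume \eqref{norm} with $\psi=\f$.

\begin{proposition}\label{nec}
If $K>\beta^{-1}\max\{16\cdot3^n,\,8e^{8/\beta}\}$ and $K\ge 2$, then $J_{K,R}\le c$.
\end{proposition}

We first show how to combine many test functions.

\begin{lemma}\label{pack}
Let $(f_i,g_i)$ be a finite or infinite sequence of pairs of nonnegative functions with
\[
g_i\le\beta Mf_i,\qquad\rho(f_i)<R,\qquad4\rho(f_i)\le\rho(g_i).
\]
Suppose that $\sum_{i\le N}\rho(g_i)\le2\rho(\max_{i\le N}g_i)$ for every $N$. Then $\rho(\beta\sup_iMf_i)\le2c$.
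\end{lemma}

\begin{proof}
Put $S_N=\sum_{i\le N}\rho(f_i)$ and $F_N=\max_{i\le N}f_i$. We show by induction that $S_N\le c$, starting from $S_0=0$. If $S_{N-1}\le c$, then $\rho(F_N)\le S_N<2R$. So \eqref{norm} applies to $F_N$, and
\[
4S_N\le\sum_{i\le N}\rho(g_i)\le2\rho(\beta MF_N)\le2(S_N+c).
\]
Thus $S_N\le c$ and $\rho(\beta MF_N)\le2c$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
We show that $\rho(u_{K,R})\le c/2$ and $\rho(v_K)\le c/2$.

\emph{The function $u_{K,R}$.}
Apply Lindel\"of's theorem to the sets $\{u_{K,R}>r\}$, $r$ rational. It shows that $u_{K,R}$ is the supremum of $t\chi_Q$ over countably many bad pairs. It is thus enough to prove $\rho(u)\le c/2$ when $u$ is the maximum of $t\chi_Q$ over finitely many bad pairs.

Group these pairs by the integer $k$ with $2^{k-1}<t\le2^k$. In each group, use Vitali's lemma to select pairs whose cubes are disjoint and whose tripled cubes cover all cubes of the group. Let $(Q_i,t_i)$ be a selected pair from group $k$. Lemma \ref{psi}(ii) gives $f_i\ge0$, vanishing off $Q_i$, with
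\[
(f_i)_{Q_i}=Kt_i/2,\qquad\rho(f_i)<\min\{R,\Phi_{Q_i}(t_i)\}.
\]
On $3Q_i$ we have $\beta Mf_i\ge\beta3^{-n}Kt_i/2\ge2^{k+2}$. Hence $\beta\sup_iMf_i\ge4u$.

Put $g_i=2^{k+2}\chi_{Q_i}$. Then $g_i\le\beta Mf_i$ and $\rho(g_i)\ge4\Phi_{Q_i}(t_i)\ge4\rho(f_i)$. At each point the nonzero values $g_i(x)$ are distinct powers of $2$. Since $\f(x,t/2)\le\f(x,t)/2$, the last hypothesis of Lemma \ref{pack} holds. The lemma gives $4\rho(u)\le\rho(4u)\le2c$.

\emph{The function $v_K$.}
We localize the usual argument for Orlicz spaces (cf.\ \cite{Ga}). The set $B_t=\{x:\f(x,Kt)<2K\f(x,t)\}$ is the union, over rational $s>0$, of the sets
\begin{equation}\label{Ets}
E_{t,s}=\{x:\ \f(x,Kt)<sKt,\ \ \f(x,t)>st/2\}.
\end{equation}
Note that $\f(y,\tau)\ge s\tau/2$ for $y\in E_{t,s}$ and $\tau\ge t$.

Let $x$ be a density point of $E=E_{t,s}$. Let $P\subset Q$ be cubes centered at $x$ with $|Q|/|P|=L:=\beta K/8$. Put $f=Kt\chi_{E\cap P}$ and $\mu=\int f$. Then $\rho(f)\le s\mu$. For small $Q$ we have $\mu\ge Kt|P|/2$, and so $\beta Mf\ge4t$ on $Q$. Also $Mf(y)\ge\mu(2|y-x|_\infty)^{-n}$ for $y\notin P$. Therefore, as $Q$ shrinks to $x$,
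\[
\int_Q\f(y,\beta Mf)\,dy\ge\frac{s\beta\mu}2\int_{E\cap (Q\setminus P)}\frac{dy}{(2|y-x|_\infty)^n}
=\frac{s\beta\mu}2\big(\log L+o(1)\big).
\]
By the choice of $K$, $\beta\log L>8$. Thus, for a.e.\ $x\in B_t$ and every sufficiently small cube $Q$ centered at $x$, there is $f\ge0$ such that
\begin{equation}\label{local}
\rho(f)<R,\qquad4\rho(f)\le\rho(\beta\chi_QMf),\qquad\beta Mf\ge4t\ \text{ on }Q .
\end{equation}

We have $v_K=\sup_tt\chi_{B_t}$, with $t$ running over the positive rationals. By monotone convergence and inner regularity, it is enough to prove $\rho(v)\le c/2$ for finite sums $v=\sum_jt_j\chi_{C_j}$, where the sets $C_j\subset B_{t_j}$ are compact and disjoint.

Choose disjoint open sets $U_j\supset C_j$. By the Vitali covering theorem, almost all of $C_j$ is covered by disjoint cubes in $U_j$ for which \eqref{local} holds with $t=t_j$. List all these cubes as $Q_i$, let $f_i$ be the corresponding functions, and put $g_i=\beta\chi_{Q_i}Mf_i$. The $g_i$ are disjointly supported, so Lemma \ref{pack} applies. Since $\beta\sup_iMf_i\ge4v$ a.e., it gives $4\rho(v)\le2c$.
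\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Parts (1) and (2) follow from Propositions \ref{suff} and \ref{nec}, since the normalization \eqref{norm} preserves $c=0$. If $(Q,t)$ is bad, then $J_{K,R}\ge\Phi_Q(t)>0$. If $v_K(x)>0$, then $\f(x,v_K(x))>0$. Hence $J_{K,R}=0$ if and only if there are no bad pairs and \eqref{nabla} holds. For $R=\infty$, the absence of bad pairs is \eqref{cube}.
\end{proof}

\section{Proof of Theorem \ref{B}}

\subsection*{The inequality}
By Theorem \ref{A}, $u_{K,\infty}<\infty$ a.e.\ for some $K$. Fix a cube $Q$. For $t>\inf_Qu_{K,\infty}$ the pair $(Q,t)$ is not bad. By Lemma \ref{psi}(i), for such $t$ and $0<\delta<1$,
\begin{equation}\label{sub}
\Phi_Q(t)\le\Psi_Q(Kt)\le\int_E\f(y,Kt/\delta)\,dy\qquad\text{if }E\subset Q,\ |E|=\delta|Q| .
\end{equation}
Put $\lambda=\Phi_Q(t)/(\delta|Q|)\in[0,\infty]$. We claim that each of the sets
\[
\{x\in Q:\f(x,t)>\lambda\},\qquad\{y\in Q:\f(y,Kt/\delta)<\lambda\}
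\]
has measure at most $\delta|Q|$. For the first set this is Chebyshev's inequality. If the second were larger, it would contain a set $E$ of measure $\delta|Q|$ on which $\f(y,Kt/\delta)\le\lambda'$ for some finite $\lambda'<\lambda$. This contradicts \eqref{sub}.

Take $t=2^k$ and $\delta=k^{-1-\varepsilon/2}$. By the Borel--Cantelli lemma, for $x,y\in Q$ outside a null set,
\[
\f(x,2^k)\le\f(y,Kk^{1+\varepsilon/2}2^k)\qquad\text{for all large }k .
\]
Monotonicity in $t$ gives \eqref{rigid} on $Q$, and we exhaust $\R^n$ by an increasing sequence of cubes. The assertion about upper and lower limits follows because $\log(t(\log t)^{1+\varepsilon})/\log t\to1$.

\subsection*{Sharpness}
Let $0<\theta<1$. Choose $\alpha<1$ and an integer $N\ge1$ with $\theta<\alpha-1/N$. For $k\ge2$ put
\[
z_k=k2^{-i}-1\quad(2^i\le k<2^{i+1}),\qquad l_k=\lceil\log_2k\rceil,\qquad j_2=1,\quad j_{k+1}=j_k+2l_k .
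\]
For $j_k\le j<j_{k+1}$ define
\[
\tau_j(x)=2^j\max\big\{1,\ \min\{2^{j-j_k},|x_1-z_k|^{-\alpha}\}\big\},
\]
and let
\[
\f(x,t)=\sum_{j\ge1}2^{Nj}\,(t-\tau_j(x))_+ .
\]
This is a finite generalized Young function. Since $\tau_{j+1}\le4\tau_j$, we have $\f(x,4t)\ge4\cdot2^N\f(x,t)$. So \eqref{nabla} holds for every $K\ge4$.

The weight $|x_1|^{-\alpha}$ belongs to $A_1$, and so do its translates and truncations, uniformly. Thus there is $A\ge1$ such that $(\tau_j)_Q\le A\tau_j$ a.e.\ on $Q$, for all $j$ and $Q$. For bounded $f\ge0$ and a.e.\ $x\in Q$,
\[
\big(f_Q/A-\tau_j(x)\big)_+\le\big(f_Q-(\tau_j)_Q\big)_+\le\big((f-\tau_j)_+\big)_Q .
\]
Hence $\Phi_Q(f_Q/A)\le\int_Q\f(x,f)$. By Lemma \ref{psi}(ii), \eqref{cube} holds for $K\ge2A$. By Theorem \ref{A}, $\f$ satisfies $\MM{\infty,0}$.

Now let $y\in(0,1)^n$ and $x_1\ne y_1$. There are infinitely many $k$ with $|y_1-z_k|\le1/k$. Take a large such $k$ and put $m=j_k+l_k$. Then $\tau_j(y)\ge2^mk^\alpha$ for all $j\ge m$, and so
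\[
\f(y,2^mk^\alpha)\le2^mk^\alpha\sum_{j<m}2^{Nj}\le k^\alpha2^{(N+1)m}.
\]
On the other hand, $\tau_j(x)\le D2^j$ for $j_k\le j<j_{k+1}$, where $D\ge1$ depends only on $|x_1-y_1|$. Let $t=2^mk^{1/N}$, and choose $j$ with $t/(4D)<2^j\le t/(2D)$. For large $k$ we have $j_k\le j<j_{k+1}$, and therefore
\[
\f(x,t)\ge2^{Nj}\,\frac t2\ge\frac12(4D)^{-N}k^{1+1/N}2^{(N+1)m}>\f(y,2^mk^\alpha).
\]
Finally, $\log t=O(k\log k)$, so $2^mk^\alpha=tk^{\alpha-1/N}\ge t(\log t)^\theta$ for large $k$. Thus $\f(x,t)>\f(y,t(\log t)^\theta)$ for arbitrarily large $t$. \qed

\section{Proof of Theorem \ref{C}}

The positive constants $c_i$ below depend only on $T$ and $n$.

\subsection*{Necessity}
Choose $0<\kappa<1/2$ so that $|H(z)-H(re)|\le|H(re)|/2$ whenever $|z-re|\le\kappa|r|$. Then
\begin{equation}\label{low}
|Tf(y)|\ge c_1|r|^{-n}\int f\qquad\text{if $f\ge0$ is supported in $\overline B(y-re,\kappa|r|)$}.
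\end{equation}
For $L>1$ and $r>0$ put
\[
A_r=\big\{z:\ r<|z|<Lr,\ \ \big|z-|z|e\big|\le\kappa|z|/2\big\}.
\]
Then $\int_{A_r}|z|^{-n}dz=c_2\log L$, and $|H(z)|\ge c_1|z|^{-n}$ on $A_r$.

\emph{Condition \eqref{cube}.}
We use two cubes, as in \cite{L05}. Let $Q'=Q+\kappa^{-1}(\operatorname{diam}Q)e$, and let $f\ge0$ be bounded and vanish off $Q$. By \eqref{low}, $|Tf|\ge c_3f_Q$ on $Q'$ and $|T\chi_{Q'}|\ge c_3$ on $Q$. Put $\eta=c_3\beta$. Applying the hypothesis to $\eta f_Q\chi_{Q'}$ and to $f$ gives
\[
\Phi_Q(\eta^2f_Q)\le\Phi_{Q'}(\eta f_Q)\le\rho(f).
\]
By Lemma \ref{psi}(ii), \eqref{cube} holds for $K\ge2\eta^{-2}$.

\emph{Condition \eqref{nabla}.}
Fix $L$ with $\beta c_1c_2\log L>2$. Suppose that \eqref{nabla} fails for a given $K$. Then one of the sets $E=E_{t,s}$ in \eqref{Ets} has a density point $x$. Put $f=Kt\chi_{E\cap B(x,\kappa r/2)}$ and $\mu=\int f$. For small $r$ and $y\in x+A_r$, \eqref{low} gives
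\[
|Tf(y)|\ge c_1\mu|y-x|^{-n}\ge c_4KtL^{-n}.
\]
If $K\ge L^n/(c_4\beta)$, then $\beta|Tf|\ge t$ on $x+A_r$. Hence, as $r\to0$,
\[
s\mu\ge\rho(f)\ge\rho(\beta Tf)\ge\frac{s\beta}2\int_{E\cap(x+A_r)}|Tf|
\ge\frac{s\beta c_1\mu}2\big(c_2\log L-o(1)\big).
\]
This is a contradiction, so \eqref{nabla} holds for large $K$.

\emph{Condition $\Delta_2$.}
Let $t,s,\Lambda>0$, and suppose that $E=\{y:\f(y,t)<s,\ \f(y,2t)>\Lambda s\}$ has a density point $x$. Put
\[
f(z)=t\,\overline{\operatorname{sgn}H(x-z)}\,\chi_{E\cap(x-A_r)}(z).
\]
For small $r$ and $y\in B(x,r/2)$,
\[
\frac{|Tf(y)|}t\ge\int_{E\cap(x-A_r)}|H(x-z)|\,dz-\int_{|x-z|>r}|H(y-z)-H(x-z)|\,dz\ge c_5\log L-c_6 .
\]
Now fix $L$ so that the right side is at least $2/\beta$. Then
\[
\Lambda s\,|E\cap B(x,r/2)|\le\rho(\beta Tf)\le\rho(f)\le s\,|B(x,Lr)|.
\]
Letting $r\to0$ gives $\Lambda\le(2L)^n$. So for $\Lambda=2(2L)^n$ all these sets $E$ are null. Taking $t,s$ rational and using left-continuity, we get $\f(y,2t)\le\Lambda\f(y,t)$ for a.e.\ $y$ and all $t$.

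\subsection*{Sufficiency}
Let $w_k=\f(\cdot,2^k)$, $k\in\mathbb Z$. By $\Delta_2$, $0<w_k<\infty$ a.e. Let $E\subset Q$ and $|E|\ge\alpha|Q|$. By \eqref{cube}, Lemma \ref{psi}(i) and $\Delta_2$,
\[
w_k(Q)\le\int_E\f(x,K2^k/\alpha)\,dx\le C_\alpha w_k(E).
\]
Choosing $E$ on which $w_k$ is bounded shows that $w_k$ is locally integrable. The same estimate then says that $w_k\in A_\infty$ uniformly in $k$.

Let $T^*$ be the maximal truncation of $T$. The good-$\lambda$ inequality of Coifman and Fefferman \cite{CF} states that for $w\in A_\infty$ and small $\eta>0$,
\[
w(\{T^*f>2\lambda,\ Mf\le\eta\lambda\})\le C\eta^\delta\,w(\{T^*f>\lambda\}),
\]
where $C,\delta>0$ depend only on $T$, $n$ and the $A_\infty$ constants of $w$. Put $X_k=w_k(\{T^*f>2^k\})$. Since $w_{k+1}\le\Lambda w_k$, a fixed small $\eta$ gives
\begin{equation}\label{gl}
X_{k+1}\le\tfrac12X_k+\Lambda\,w_k(\{Mf>\eta2^k\}).
\end{equation}

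By convexity and $\Delta_2$, $\rho(g)$ is comparable to $\sum_kw_k(\{|g|>2^k\})$. By Theorem \ref{A} and $\Delta_2$, $\rho(Mf)\le C\rho(f)<\infty$. If $f$ is supported in a cube $Q$, then $T^*f\le CMf$ off $2Q$. Hence, for every $N$,
\[
\sum_{k\le N}X_k\le2w_N(2Q)+C\rho(Mf)<\infty .
\]
We may therefore sum \eqref{gl} over $k<N$ and absorb the first term on the right. Letting $N\to\infty$ gives $\rho(T^*f)\le C\rho(f)$. Finally, $|Tf|\le T^*f+C|f|$ a.e.\ \cite[Ch.~I, \S7]{St}. Thus $\rho(Tf)\le C\rho(f)$, and convexity completes the proof. \qed

\section{Proof of Theorem \ref{Dthm}}

By \eqref{nabla}, $\f(x,t)/t$ tends to $0$ as $t\to0$ and to $\infty$ as $t\to\infty$. Using \eqref{nabla} again and left-continuity, we have a.e.\ on $\Omega$
\begin{equation}\label{sigma}
0<\sigma_s\le\sigma_{2s}\le K\sigma_s<\infty,\qquad t\le\sigma_s(x)\iff\f(x,t)\le st .
\end{equation}

\subsection*{Sufficiency}
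Let $f\ge0$ be bounded with $\rho_\f(f)<R/2$. Let $\mathcal F$ be a finite subset of a dyadic lattice $\D$, and put $g=\max_{Q\in\mathcal F}f_Q\chi_Q$. For $j\in\mathbb Z$ let
\[
\mathcal F_j=\Big\{Q\in\mathcal F:\int_Qf>2\int_Q\sigma_{2^j}\Big\},
\]
and let $\mathcal P_j$ consist of the maximal cubes of $\mathcal F_j$. For $P\in\mathcal P_j$ we have $\int_P\sigma_{2^j}\le\int_{P\cap\{f>\sigma_{2^j}\}}f$. Hence, by \eqref{sigma},
\begin{equation}\label{carl}
\sum_j\sum_{P\in\mathcal P_j}2^j\int_P\sigma_{2^j}
\le\int_\Omega\ \sum_{j:\ 2^jf<\f(x,f)}2^jf\,dx\le2\rho_\f(f)<R .
\end{equation}
In particular, \eqref{test} applies to each $P\in\mathcal P_j$ with $s=2^j$.

Let $Q\in\mathcal F$ with $f_Q>0$. Then $\int_Q\sigma_1>0$, so by \eqref{carl} the set of $j$ with $Q\in\mathcal F_j$ is bounded above. If this set is nonempty, let $j$ be its largest element, and let $P\in\mathcal P_j$ contain $Q$. Then
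\[
f_Q\le2(\sigma_{2^{j+1}})_Q\le2K\,M(\sigma_{2^j}\chi_P)\qquad\text{on }Q .
\]
If the set is empty, then $f_Q\le2M(\sigma_{2^j}\chi_Q)$ on $Q$ for all $j$. Letting $s=2^j\to0$ in \eqref{test} gives $\psi(x,\gamma f_Q/2)\le b$ a.e.\ on $Q\cap\Omega$.

Combining the two cases, we have a.e.\ on $\Omega$
\[
\psi\Big(x,\frac{\gamma g}{2K}\Big)\le b+\sum_j\sum_{P\in\mathcal P_j}\chi_P\big[\psi\big(x,\gamma M(\sigma_{2^j}\chi_P)\big)-b\big]_+ .
\]
By \eqref{test} and \eqref{carl}, $\rho_\psi(\gamma g/(2K))\le2\rho_\f(f)+\int b$. Let $\mathcal F$ increase to $\D$, replace $f$ by $f/2$, and use \eqref{dy} and monotone convergence. This proves $\MM{R,c}$ with $c=\int b$.

\subsection*{Necessity}
Assume \eqref{norm}. Suppose that $\int_Q\sigma_1=\infty$ for some cube $Q$. By \eqref{sigma}, $\int_Q\sigma_s=\infty$ for every $s>0$. Choose $0\le f\le\sigma_s\chi_Q$ with $\int f=1/s$. Then $\rho_\f(f)\le1$, and so
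\[
\int_{Q\cap\Omega}\psi\Big(x,\frac\beta{s|Q|}\Big)dx\le2 .
\]
This is false for small $s$. Hence $\sigma_1\in L^1_{\rm loc}$.

We construct $b$ by an exhaustion argument of the kind used in Nikishin's theorem (see \cite[Ch.~VI]{GR}). Put $V(g)=\rho_\psi(\beta Mg)$ and
\[
\mathcal G=\{g\ge0:\ \rho_\f(g)\le c,\ \ 2\rho_\f(g)\le V(g)\}.
\]
This class contains $0$ and is closed under increasing limits, and $V\le2c$ on it. Starting from $g_0=0$, choose $g_{i+1}\in\mathcal G$ with $g_{i+1}\ge g_i$ and
\[
V(g_{i+1})\ge\sup\{V(h):h\in\mathcal G,\ h\ge g_i\}-2^{-i}.
\]
The limit $g$ belongs to $\mathcal G$, and $V(h)=V(g)$ whenever $h\in\mathcal G$ and $h\ge g$. Put $b=\psi(\cdot,\beta Mg)$. Then $\int b\le2c$, so $b=0$ if $c=0$. We claim that
\begin{equation}\label{remove}
\int_\Omega\big[\psi(x,\beta Mf)-b\big]_+\le2\rho_\f(f)\qquad\text{if }f\ge0,\ \rho_\f(f)<R .
\end{equation}
If this fails for $f$, then $h=\max\{f,g\}$ satisfies
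\[
V(h)>V(g)+2\rho_\f(f)\ge2\rho_\f(h).
\]
Since $\rho_\f(h)<2R$, we also have $V(h)\le\rho_\f(h)+c$. Hence $\rho_\f(h)\le c$ and $h\in\mathcal G$. This contradicts $V(h)>V(g)$, and \eqref{remove} is proved.

Finally take $f=\frac12\sigma_s\chi_Q$. By \eqref{sigma}, $2\rho_\f(f)\le s\int_Q\sigma_s$. Thus \eqref{remove} gives \eqref{test} with $\gamma=\beta/2$. \qed

\section{Two consequences for norm inequalities}

The characterizations in \cite{Di,L26,GOR} assume $1<p_-\le p_+<\infty$. Theorem \ref{A} needs neither bound. Let $p:\R^n\to[1,\infty]$ and $w:\R^n\to(0,\infty)$ be measurable. The space $L^{p(\cdot)}_w$ is generated by $\f(x,t)=(w(x)t)^{p(x)}/p(x)$. Where $p(x)=\infty$, this means $0$ for $w(x)t\le1$ and $\infty$ otherwise. With the same convention, $\f^*(x,s)=(s/w(x))^{p'(x)}/p'(x)$.

\begin{corollary}
$M$ is bounded on $L^{p(\cdot)}_w$ if and only if $p_->1$ and $\rho(u_{K,1})<\infty$ for some $K$.
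\end{corollary}

\begin{proof}
Here $v_K=\infty$ on $\{x:K^{p(x)-1}<2\}$, and $v_K=0$ elsewhere. Apply Theorem \ref{A}.
\end{proof}

The case $\f_0=t^p$ of the next statement is the double phase theorem of \cite{ADKO}. It also covers, for example, $\f_0=w(x)t^p$ with $w\in A_p$ and $1<p\le q$.

\begin{corollary}
Let $1<q<\infty$. Suppose that $\f_0$ satisfies $\MM{1,0}$ and that $\f_0(x,t)/t^q$ is nonincreasing in $t$. Let $\f=\f_0+a(x)t^q$, where $0\le a<\infty$ is measurable. Then $M$ is bounded on $L^\f$ if and only if the operators $f\mapsto|f|_Q\chi_Q$ are uniformly bounded on $L^\f$. In that case $\f$ satisfies $\MM{1,0}$.
\end{corollary}

\begin{proof}
Necessity is clear. Suppose that these operators have norms at most $1/\beta$, where $\beta$ is also admissible in $\MM{1,0}$ for $\f_0$. Let $f\ge0$ and $0<\delta=\rho_\f(f)<1$. Then $\rho_\f(\delta^{-1/q}f)\le1$, so $\int_Qa\,(\beta\delta^{-1/q}f_Q)^q\le1$. Also $\int_Q\f_0(x,\beta f_Q)\le\delta$. Together these give $\Phi_Q(\beta f_Q/2)\le\rho_\f(f)$. This is trivially true when $\delta=0$, since then $f=0$ a.e.

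By Lemma \ref{psi}(ii), there are no bad pairs for $R=1$ and $K\ge4/\beta$. By Theorem \ref{A}, $\f_0$ satisfies \eqref{nabla}, and hence so does $\f$ for large $K$. Thus $J_{K,1}=0$ for large $K$, and Theorem \ref{A} applies.
\end{proof}

\end{document}
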